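\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathcal{R}}
\newcommand{\RC}{\mathcal{R}_C}
\newcommand{\B}{\mathcal{B}}
\newcommand{\SB}{\partial\mathcal{B}}
\newcommand{\Rt}{\mathbb{R}^3}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ko}{\mathring{K}}

\title{The sharp inequality between size, charge and angular momentum
in axial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an axially symmetric ball of arbitrary shape in maximal,
asymptotically flat initial data satisfies $Q^4/4+J^2<4\R^4$, where $Q$ is its
charge and $J$ its angular momentum. The size $\R$ is an explicit functional of
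the intrinsic metric of the boundary, and it equals the area radius when the
boundary is round. This establishes a conjecture of Dain in this class, with the
optimal constant. It also extends the inequality $|Q|<2\R$ of Anglada, Dain and
Ortiz beyond spherical symmetry. For non-maximal data we prove the inequality
with an explicit correction, and we show that the correction cannot be omitted.
\end{abstract}

\section{Introduction}

Let a body have electric charge $Q$, angular momentum $J$ and size $\R$. Dain
\cite{Dain15} conjectured that
\begin{equation}\label{eq:conj}
  \frac{Q^4}{4}+J^2\leq k^2\R^4
\end{equation}
for a universal constant $k$ (we set $G=c=1$). To find the right definition of
$\R$ is part of the problem.

Anglada, Dain and Ortiz \cite{ADO}, building on an argument of Reiris
\cite{Reiris}, settled the spherically symmetric case. There $J=0$ and $\R$ is
the area radius. They showed that $|Q|<2\R$ when the exterior is electrovacuum
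and untrapped, and that the factor $2$ is optimal. This identifies $k=2$ as the
candidate for the constant in \eqref{eq:conj}.

The results outside spherical symmetry are of a different kind (see the review
\cite{DG}). Dain \cite{Dain14} and Khuri \cite{KhuriJ,KhuriQ} bound $J$ or $Q$ by
means of the Schoen--Yau radius. They assume constant density, or else their
constants depend on the distribution of matter. Reiris \cite{Reiris} and Khuri
and Xie \cite{KX} obtain bounds in terms of elementary lengths for bodies that do
not meet the axis of symmetry. Reiris also bounds $J$ for stable isoperimetric
spheres. Other inequalities contain the ADM mass \cite{Dain15,AGO,JK} or a
quasilocal mass \cite{AKY} in addition to the size. As far as we know,
\eqref{eq:conj} has not been proved with the optimal constant for rotating
bodies.

In this article we prove \eqref{eq:conj} with $k=2$ for maximal data in axial
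symmetry, the setting in which the angular momentum of a body has a canonical
definition. The size that we use depends only on the metric of the boundary. For
a convex boundary it is half of the mean width of its isometric image in
Euclidean space. We assume nothing about the Gaussian curvature or the mean
curvature of the boundary, and we do not exclude horizons.

Section \ref{s:main} contains the statement of the result, theorem \ref{teo}, and
a discussion of its scope. The proof, including three families of examples, is
given in section \ref{s:proof}. Definitions and standard facts about axially
symmetric data are collected in appendix \ref{s:id}.

\section{Main result}
\label{s:main}

We consider smooth, asymptotically flat, axially symmetric initial data
$(h_{ij},K_{ij},E^i)$ on $\Rt$, as defined in appendix \ref{s:id}. The energy,
momentum and charge densities are $\mu$, $j^i$ and $\rho$. The first two include
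the electromagnetic contribution. We write $\xi^i$ for the axial Killing vector,
$\eta=|\xi|$ for its norm and $\tau=h^{ij}K_{ij}$. The data are \emph{maximal}
if $\tau=0$.

A \emph{body} $\B$ is an axially symmetric region with smooth boundary which is
diffeomorphic to a closed ball. Its charge and its angular momentum are, as in
\cite{Dain14,Dain15},
\begin{equation}\label{eq:QJ}
  Q=\int_\B\rho\,dV,\qquad J=\int_\B j_i\xi^i\,dV .
\end{equation}

The metric of $\SB$ has the form $ds^2+\eta(s)^2d\phi^2$, where $s\in[0,\ell]$ is
the distance to one of the poles. We define the \emph{size} and the
\emph{circumferential radius} of the body by
\begin{equation}\label{eq:size}
  \R=\frac14\int_0^\ell\Psi\big(\eta'(s)\big)\,ds,\qquad \RC=\max_{\SB}\eta,
\end{equation}
where
\begin{equation}\label{eq:Psi}
  \Psi(p)=\begin{cases}\sqrt{1-p^2}+p\arcsin p, & |p|\leq1,\\[2pt]
  \frac{\pi}{2}|p|, & |p|\geq 1.\end{cases}
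\end{equation}

To interpret $\R$, suppose that $\SB$ is isometric to a surface of revolution in
Euclidean space. This is always the case when its Gaussian curvature is positive.
Write $\eta'=\cos\theta$ with $0\leq\theta\leq\pi$. The Euclidean mean curvature
is $H_0=\theta'+\sin\theta/\eta$, and an integration by parts gives
\begin{equation}\label{eq:H0}
  \frac{1}{8\pi}\oint_{\SB}H_0\,dS
  =\frac14\int_0^\ell\Big(\sin\theta+\big(\tfrac\pi2-\theta\big)\cos\theta\Big)ds
  =\R .
\end{equation}
Thus $\R$ is the reference term of the Brown--York mass, and for a round sphere
it is the area radius. Formula \eqref{eq:size} makes sense whether or not such an
embedding exists. The function $\Psi$ has Lipschitz constant $\pi/2$ and satisfies
$\frac\pi2|p|\leq\Psi(p)\leq1+\frac\pi2|p|$. Hence
\begin{equation}\label{eq:compare}
  \frac{\pi}{4}\RC\leq\R\leq\frac{\ell}{4}+\frac{\pi}{8}\int_0^\ell|\eta'|\,ds .
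\end{equation}

For data that are not maximal we also use
\begin{equation}\label{eq:T}
  \T=\frac{1}{2\pi}\int_{\Rt}\frac{\tau^2}{\eta}\,dV,\qquad
  \R_*=\R+\frac{\T}{24}\,\RC .
\end{equation}
The number $\T$ is the integral of $\tau^2$ over the orbit space. It is finite
and dimensionless.

\begin{theorem}\label{teo}
Let $\B$ be a body in an asymptotically flat, axially symmetric initial data set
on $\Rt$ which satisfies the dominant energy condition $\mu\geq|j|$. Suppose that
the data are electrovacuum outside $\B$ or, more generally, that
\begin{equation}\label{eq:ext}
  \mu\geq\frac{|E|^2}{8\pi}+|\rho|\qquad\text{on }\Rt\setminus\B .
\end{equation}
\begin{itemize}
\item[(i)] If the data are maximal, then
\begin{equation}\label{eq:linear}
  |Q|+\frac{|J|}{\RC}<2\R,\qquad \frac{|J|}{\RC}\leq\R,
\end{equation}
and consequently
\begin{equation}\label{eq:main}
  \frac{Q^4}{4}+J^2<4\R^4 .
\end{equation}
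\item[(ii)] For arbitrary $\tau$, the inequalities \eqref{eq:linear} and
\eqref{eq:main} hold with $\R_*$ in place of $\R$.
\end{itemize}
These statements are complemented by the following examples.
\begin{itemize}
\item[(a)] There are smooth time symmetric data, electrovacuum outside $\B$, with
$|Q|/\R$ arbitrarily close to $2$. So the constant in \eqref{eq:main} is optimal.
\item[(b)] Let $\gamma$ be any axially symmetric metric of positive Gaussian
curvature on the sphere. There are time symmetric data that satisfy the
hypotheses of the theorem, with $\SB$ isometric to $\gamma$ and $|Q|$ arbitrarily
close to $2\R$.
\item[(c)] There are non-maximal data that satisfy the hypotheses of the theorem,
are electrovacuum outside $\B$, contain no closed trapped surface, and have
$|Q|/\R$ arbitrarily large.
\end{itemize}
\end{theorem}

The first inequality in \eqref{eq:linear} shows that the bound $|Q|<2\R$ of
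\cite{ADO} persists for prolate, oblate and non-convex bodies, and in the presence
of radiation, magnetic fields and neutral matter in the exterior. It also shows
that rotation lowers the admissible charge at first order in $J$. In
\eqref{eq:conj} this effect appears only at second order. The optimality asserted
in (a) and (b) is attained along bodies with $J=0$. We do not claim that the
coefficients of $|J|$ in \eqref{eq:linear} are optimal.

The area radius cannot replace $\R$, whatever the constant, because a thin
spindle can carry a charge much larger than its area radius (see \cite{Bonnor}
and the end of section \ref{s:examples}). For convex boundaries, (i) and (b) show
that our hypotheses determine the definition \eqref{eq:size}.

\begin{corollary}
Let $\gamma$ be an axially symmetric metric of positive Gaussian curvature on the
sphere. The supremum of $|Q|$ over all the bodies of theorem \ref{teo}(i) whose
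boundary is isometric to $\gamma$ equals $\frac1{4\pi}\oint H_0\,dS$. It is not
attained.
\end{corollary}

The examples (b) behind this corollary have charged matter outside the body, as
\eqref{eq:ext} allows.

The condition on the slice is not the same as in \cite{ADO}. There $\tau$ is
arbitrary and the exterior is untrapped. In (i) the slice is maximal and the body
may lie behind a horizon. Example (c) shows that in axial symmetry the absence of
trapped surfaces does not suffice. For non-maximal spherical data with untrapped
exterior, part (ii) is weaker than the result of \cite{ADO}. We do not know
whether $\T$ can be dropped when the exterior is foliated by untrapped spheres
starting at $\SB$.

The closest geometric result that we know is due to Mantoulidis, Miao and Tam
\cite{MMT}, who generalize the capacity inequality of Szeg\H{o}. They assume
non-negative scalar curvature and no symmetry. They prove that the capacity of
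$\SB$ is at most $\frac1{8\pi}\oint H_0\,dS$, provided that $\SB$ has positive
Gaussian curvature and that its mean curvature satisfies $0<H<4|D\varphi|$, where
$\varphi$ is the capacity potential. These conditions allow them to apply the
Shi--Tam theorem \cite{ST} on each side of $\SB$. That theorem fails without a
lower bound on the mean curvature \cite{Wang}. Our argument estimates the two
sides together, and this is why it needs no such conditions. In particular, lemma
\ref{l:v} below shows that the capacity is at most $\R$ for every body in
theorem \ref{teo}(i).

\section{Proof of theorem \ref{teo}}
\label{s:proof}

The main step is to construct a function $v$ which equals $1$ on $\SB$, decays at
infinity, and for maximal data satisfies
\[
  \int_{\Rt}\big(8|Dv|^2+Rv^2\big)\,dV\leq32\pi\R,\qquad \eta v^2\leq\RC .
\]
Here $R$ is the scalar curvature of $h_{ij}$. This is done in sections
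\ref{s:weight} and \ref{s:estimate}. In section \ref{s:ineq} we bound the same
integral from below in terms of $Q$ and $J$. The examples are constructed in
section \ref{s:examples}.

Several ingredients come from earlier work. Brill \cite{Brill} integrated the
scalar curvature against a harmonic function on the orbit space. The use of the
Gauss--Bonnet theorem along level sets follows Stern \cite{Stern}, and Khuri and
Xie \cite{KX} apply Gauss--Bonnet on the orbit space. The relation between the
charged energy condition and the conformal Laplacian is used by McCormick
\cite{McCormick} for the mass--charge inequality. In flat space, Dain
\cite{Dain15} bounded $J$ by the energy inside the body and $Q$ by the energy
outside. The new ingredient is the choice of the weight. It is harmonic on each
side of $\SB$, and its values on $\SB$ are fixed by a thin obstacle problem.

\subsection{The weight function}
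\label{s:weight}

In this section, and in lemma \ref{l:flat}, $h_{ij}$ is any smooth axially
symmetric metric which is Euclidean outside a compact set. No condition is imposed
on its curvature.

We use the notation of appendix \ref{s:id}. The orbit space is the half
$P=\{x>0\}$ of a plane $(\Pi,q)$, and its boundary is the axis $\A$. The surface
$\SB$ corresponds to an arc $\Gamma$, which divides $P$ into an inner part $P_1$
and an outer part $P_2$. The arc and its mirror image form a smooth closed curve
$\hat\Gamma$. The word \emph{odd} refers to the reflection $x\mapsto-x$, and
$\eta$ is extended to $\Pi$ as a smooth odd function. A prime denotes the
derivative with respect to the arc length $s$ of $\hat\Gamma$.

Since $q$ is Euclidean near infinity, inversion extends its conformal structure
to a sphere. Given $w\in C^\infty(\hat\Gamma)$, let $W$ be the bounded function on
$\Pi$ that is harmonic off $\hat\Gamma$ and equals $w$ on $\hat\Gamma$. It is
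smooth up to $\hat\Gamma$ from each side. Let $n_1$ and $n_2$ be its normal
derivatives from the inside and from the outside, each taken along the normal that
points out of the corresponding side. Define
\[
  \Lambda w=n_1+n_2 .
\]
In the sense of distributions, $-\Delta W$ is the measure $(\Lambda w)\,ds$ on
$\hat\Gamma$.

The operator $\Lambda$ is the sum of two Dirichlet-to-Neumann maps. It is
therefore a self-adjoint elliptic pseudodifferential operator of order one
\cite[Chapter 7, \S11]{Taylor}. The $L^2(\hat\Gamma)$ product
$\langle\Lambda w,w\rangle$ is the Dirichlet integral of $W$, and on functions of
mean zero it is equivalent to $\|w\|^2_{H^{1/2}}$. Moreover, $\Lambda$ maps odd
functions to odd functions.

We would like to take $w=\eta$, but we need $\Lambda w\geq0$ on $\Gamma$. The next
lemma provides a substitute, by the usual penalty method for obstacle problems.

\begin{lemma}\label{l:w}
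For every $\delta>0$ there is an odd function $w\in C^\infty(\hat\Gamma)$ such
that, with $m=\Lambda w$, the following holds on $\Gamma$:
\begin{enumerate}
\item $m\geq0$, $m\not\equiv0$, and $m$ vanishes near the end points;
\item $w<\eta$ wherever $m>0$;
\item $\|(\eta-w)_+\|_{H^1(\Gamma)}\leq\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth non-decreasing function $b$ with $b(t)=0$ for $t\leq1$ and $b(t)=t$
for $t\geq2$. For $0<\epsilon<\RC/2$ put $b_\epsilon(t)=b(t/\epsilon)$ and
$B_\epsilon(t)=\int_0^tb_\epsilon$. On the odd functions in
$H^{1/2}(\hat\Gamma)$ the functional
\[
  \frac14\langle\Lambda w,w\rangle+\int_\Gamma B_\epsilon(\eta-w)\,ds
\]
is convex, continuous and coercive. Let $w$ be its minimizer and let $g=\eta-w$.
The Euler--Lagrange equation says that $m=\Lambda w$ is the odd function that
equals $b_\epsilon(g)$ on $\Gamma$.

Since $m\in L^2$, we have $w\in H^1$. Then $g$ is continuous and vanishes at the
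end points of $\Gamma$, so $m$ vanishes near them. It follows that $w\in H^i$ with
$i\geq1$ implies $m\in H^i$, and hence $w\in H^{i+1}$. Thus $w$ is smooth. If $m$
vanished identically we would have $w=0$ and $m=b_\epsilon(\eta)\not\equiv0$,
which is absurd. This proves 1 and 2 for every such $\epsilon$.

We now let $\epsilon\to0$. In the rest of this proof $C$ is independent of
$\epsilon$. Comparing the minimizer with $\eta$ we get
\begin{equation}\label{eq:apriori}
  \|g\|_{H^{1/2}}\leq C,\qquad \int_\Gamma B_\epsilon(g)\,ds\leq C .
\end{equation}
Since $B_\epsilon(t)\geq(t^2-4\epsilon^2)/2\epsilon$ for $t\geq0$, the second bound
gives $g_+\to0$ in $L^2(\Gamma)$. Differentiating $\Lambda g=\Lambda\eta-m$ we find
\[
  \Lambda g'=(\Lambda\eta)'-m'-[\partial_s,\Lambda]g .
\]
We pair this equation with $g'$, which has mean zero. We have
\[
  \langle m',g'\rangle=2\int_\Gamma \frac{db_\epsilon}{dt}(g)\,(g')^2\,ds\geq0,
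\]
and the commutator $[\partial_s,\Lambda]$ has order at most one. Therefore
\[
  \|g'\|^2_{H^{1/2}}\leq C\big(1+\|g\|_{H^{1/2}}\big)\|g'\|_{H^{1/2}} .
\]
By \eqref{eq:apriori}, $g$ is bounded in $H^{3/2}$. Along a sequence
$\epsilon\to0$ it converges in $H^1$, and hence uniformly, to a function $g_0$ with
$g_0\leq0$ on $\Gamma$. Then
\[
  \int_{\Gamma\cap\{g>0\}}(g')^2\,ds\leq2\int_\Gamma(g'-g_0')^2\,ds
  +2\int_{\Gamma\cap\{g>0\}}(g_0')^2\,ds\longrightarrow0 .
\]
For the last integral we used dominated convergence: $g_0'=0$ almost everywhere
on $\{g_0=0\}$, and each point of $\{g_0<0\}$ eventually lies outside $\{g>0\}$.
This proves 3.
\end{proof}

Let $W$ be the extension of such a function $w$. It is superharmonic in $P$, it is
not identically zero, and it vanishes on the axis and at infinity. Thus $W>0$ in
$P$. It is harmonic off the support of $m$, and on that support $w\leq\eta$. The
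maximum principle gives
\begin{equation}\label{eq:Wbound}
  0<W\leq\RC\qquad\text{in }P .
\end{equation}

Define
\[
  N=W/\eta .
\]
Near the axis $W$ is smooth and odd, and by the Hopf lemma $\nabla W\neq0$ on $\A$.
So $N$ is positive, continuous, and smooth on the closures of $P_1$ and of $P_2$.
If $\nu$ is the outward normal of $P$, then
\begin{equation}\label{eq:axis}
  \partial_\nu\eta=-1,\qquad \partial_\nu W=-|\nabla W|=-N\qquad\text{on }\A .
\end{equation}
The same argument applies at infinity in the inverted coordinates. It gives
$W=xr^{-2}f(x/r^2,z/r^2)$ for large $r$, with $f$ smooth and $f(0)>0$. Hence $N$
and $|\nabla W|$ are bounded above and below by positive multiples of $r^{-2}$,
and $\nabla N$ and $\nabla^2W$ are $O(r^{-3})$. This makes the integrals in the
next proof absolutely convergent, with no boundary terms at infinity.

\subsection{The integral estimate}
\label{s:estimate}

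Let $\dot H^1$ be the space of functions in $L^6(\Rt)$ with gradient in $L^2$.

\begin{lemma}\label{l:flat}
Let $h_{ij}$ be axially symmetric and Euclidean outside a compact set. For every
$\delta>0$ there is a positive, axially symmetric $v\in\dot H^1$ such that
$\eta v^2\leq\RC$ on $\Rt$, $\eta v^2\geq\eta-\delta$ on $\SB$, and
\[
  \int_{\Rt}\big(8|Dv|^2+Rv^2\big)\,dV\leq32\pi\R+\delta .
\]
\end{lemma}

\begin{proof}
Take $w$ from lemma \ref{l:w}, with $\|(\eta-w)_+\|_{H^1(\Gamma)}$ sufficiently
small, and put $v=\sqrt N$. Since $\eta v^2=W$, the two pointwise bounds follow
from \eqref{eq:Wbound} and property 3. By \eqref{eq:scalar} and \eqref{eq:volume},
\begin{equation}\label{eq:I}
  \int_{\Rt}\big(8|Dv|^2+Rv^2\big)\,dV\leq4\pi I,\qquad
  I=\int_PW\Big(\kappa-\frac{\Delta\eta}{\eta}+|\nabla\log N|^2\Big)dA,
\end{equation}
where $\kappa$ is the Gaussian curvature of $q$. We first compute $I$ and then
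estimate it.

\emph{The curvature term.} By Sard's theorem, almost every $t>0$ is a regular value
of $W$ in $P_1$, of $W$ in $P_2$, and of $w$ on $\Gamma$. For such $t$ the set
$\{W\geq t\}$ is a compact region in $P$ whose boundary is piecewise smooth and
crosses $\Gamma$ transversally. Let $\chi(t)$ be its Euler characteristic. Its
outward normal is $-\nabla W/|\nabla W|$. Off $\Gamma$ the function $W$ is
harmonic, so the geodesic curvature $k_g$ of the boundary satisfies
\[
  |\nabla W|\,k_g=\nabla W\cdot\nabla\log|\nabla W| .
\]
The right hand side is bounded by $|\nabla^2W|$. At a point of $\Gamma$ the two
one-sided gradients of $W$ have components $(w',n_1)$ and $(w',-n_2)$ in an
orthonormal frame adapted to $\Gamma$. The exterior angle of the region at that
point is therefore
\[
  \vartheta=\arctan\frac{n_1}{|w'|}+\arctan\frac{n_2}{|w'|} .
\]
We apply the Gauss--Bonnet theorem to $\{W\geq t\}$ and integrate in $t$. The
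coarea formula, in $P$ and on $\Gamma$, gives
\begin{equation}\label{eq:GB}
  \int_PW\kappa\,dA+\int_P\nabla W\cdot\nabla\log|\nabla W|\,dA
  +\int_\Gamma|w'|\vartheta\,ds=2\pi\int_0^\infty\chi(t)\,dt .
\end{equation}
The divergence theorem in $P_1$ and $P_2$, together with \eqref{eq:axis}, gives
\begin{equation}\label{eq:div1}
  \int_P\nabla W\cdot\nabla\log|\nabla W|\,dA
  =\sum_{a=1}^2\int_\Gamma n_a\log\sqrt{w'^2+n_a^2}\;ds-\int_\A N\log N\,ds .
\end{equation}
To justify this at the critical points of $W$, replace $\log|\nabla W|$ by
$\frac12\log(|\nabla W|^2+\epsilon)$ and let $\epsilon\to0$. Dominated convergence
applies to all the terms.

\emph{The other terms.} Off $\Gamma$ we have
\[
  -N\Delta\eta+W|\nabla\log N|^2
  =\operatorname{div}\big(\log N\,\nabla W-N\nabla\eta\big).
\]
The field $N\nabla\eta$ is continuous across $\Gamma$. Integrating $\Delta W=0$ over
$P_1$ and $P_2$ gives $\int_\A N\,ds=\int_\Gamma m\,ds$. Hence
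\begin{equation}\label{eq:div2}
  \int_P\big(-N\Delta\eta+W|\nabla\log N|^2\big)dA
  =\int_\Gamma m\,(1+\log N)\,ds-\int_\A N\log N\,ds .
\end{equation}

We combine \eqref{eq:GB}, \eqref{eq:div1} and \eqref{eq:div2}. The integrals over
the axis cancel. Using $m=n_1+n_2$ and
\begin{equation}\label{eq:primitive}
  \int_0^n\log\sqrt{p^2+y^2}\;dy=n\log\sqrt{p^2+n^2}-n+|p|\arctan\frac{n}{|p|},
\end{equation}
we obtain the identity
\begin{equation}\label{eq:identity}
  I=2\pi\int_0^\infty\chi(t)\,dt
  +\int_\Gamma\left(\int_{-n_2}^{n_1}\log\frac{N}{\sqrt{w'^2+y^2}}\;dy\right)ds .
\end{equation}

\emph{The estimate.} Put $\bar w=\min(w,\eta)=\eta-(\eta-w)_+$ on $\Gamma$.

Where $m=0$ we have $n_1=-n_2$, and the inner integral in \eqref{eq:identity}
vanishes. On the open set where $m>0$ we have $-n_2<n_1$, and property 2 gives
$N<1$ and $w=\bar w$. By \eqref{eq:primitive}, in both cases the inner integral is
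at most
\begin{equation}\label{eq:inner}
  \int_{-\infty}^\infty\Big(\log\frac{1}{\sqrt{\bar w'^2+y^2}}\Big)_+dy
  =2\Psi(\bar w')-\pi|\bar w'| .
\end{equation}

Next, $\chi(t)$ is at most the number of components of $\{W>t\}$. Let $O$ be one of
them. By the maximum principle $W$ is not harmonic in $O$, so $O$ contains a point
of $\Gamma$ where $m>0$. At that point $\bar w=w>t$. Since $w\geq\bar w$, the whole
interval of $\{\bar w>t\}$ that contains the point lies in $O$. Thus $\chi(t)$ is
at most the number of intervals of $\{\bar w>t\}$. The function $\bar w$ vanishes
at the ends of $\Gamma$, so for almost every $t$ this number is at most half the
number of solutions of $\bar w=t$. Therefore
\begin{equation}\label{eq:chi}
  2\pi\int_0^\infty\chi(t)\,dt\leq\pi\int_\Gamma|\bar w'|\,ds .
\end{equation}

Inserting \eqref{eq:inner} and \eqref{eq:chi} in \eqref{eq:identity}, we conclude
that
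\[
  I\leq2\int_\Gamma\Psi(\bar w')\,ds
  \leq8\R+\pi\int_\Gamma\big|\big((\eta-w)_+\big)'\big|\,ds .
\]
By property 3 the last term is as small as we wish, and \eqref{eq:I} completes the
proof.
\end{proof}

We return to the data of theorem \ref{teo}. Let $\Ko_{ij}$ be the trace-free part of
$K_{ij}$. The Hamiltonian constraint reads
\begin{equation}\label{eq:S}
  S:=R+\tfrac23\tau^2=16\pi\mu+|\Ko|^2\geq0 .
\end{equation}

\begin{lemma}\label{l:v}
Let $\B$ be a body in asymptotically flat, axially symmetric data with $\mu\geq0$.
There is an axially symmetric $v\in\dot H^1$ such that $0\leq v\leq1$, $v=1$ on
$\SB$, $\eta v^2\leq\RC$ on $\Rt$, and
\begin{equation}\label{eq:key}
  \int_{\Rt}\big(8|Dv|^2+Sv^2\big)\,dV\leq32\pi\R_* .
\end{equation}
\end{lemma}

\begin{proof}
Take $L$ so large that $\B\subset\{r<L\}$. Using a fixed cutoff function of $r/L$,
interpolate between $h$ for $r\leq L$ and the Euclidean metric for $r\geq2L$. Call
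the result $h_L$. These metrics are axially symmetric and uniformly equivalent to
the Euclidean metric, and they give the same $\R$ and $\RC$ as $h$. For $r\geq L$
the scalar curvature of $h_L$ is bounded in absolute value by $CL^{-1}r^{-2}$.

Let $v_L$ be given by lemma \ref{l:flat} for $h_L$ and $\delta=1/L$. The bound
$\eta v_L^2\leq\RC$ gives
\[
  \frac23\int_{r\leq L}\tau^2v_L^2\,dV\leq\frac{4\pi}{3}\RC\T=32\pi(\R_*-\R).
\]
We control the curvature term in $r\geq L$ by Hardy's inequality, and obtain
\[
  \Big(8-\frac CL\Big)\int_{\Rt}|Dv_L|_{h_L}^2\,dV_{h_L}
  +\int_{r\leq L}Sv_L^2\,dV\leq32\pi\R_*+\frac1L .
\]
Since $S\geq0$, the functions $v_L$ are bounded in $\dot H^1$. Along a sequence
$L\to\infty$ they converge to a function $v_\infty$ weakly in $\dot H^1$, and
strongly in $L^2_{\rm loc}$ and in $L^2(\SB)$. The limit is non-negative and axially
symmetric, it satisfies $\eta v_\infty^2\leq\RC$, and $v_\infty\geq1$ on $\SB$. By
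lower semicontinuity on each bounded set it satisfies \eqref{eq:key}. Finally, we
take $v=\min(v_\infty,1)$, which does not increase the integral.
\end{proof}

\subsection{The inequalities}
\label{s:ineq}

We prove (ii), which contains (i). Let $v$ be the function of lemma \ref{l:v}, and
for a region $U$ put
\[
  \E(U)=\frac1{16\pi}\int_U\big(8|Dv|^2+|\Ko|^2v^2+16\pi\mu v^2\big)\,dV .
\]
By \eqref{eq:S} and \eqref{eq:key},
\begin{equation}\label{eq:sum}
  \E(\B)+\E(\Rt\setminus\B)\leq2\R_* .
\end{equation}

\subsubsection{The charge}

We may assume $Q\geq0$, reversing the sign of $E^i$ if necessary. Asymptotic
flatness gives $\mu=O(r^{-3})$, so \eqref{eq:ext} gives $E=O(r^{-3/2})$. The
divergence theorem for $v^2E^i$ yields
\[
  4\pi Q=-\int_{\Rt\setminus\B}\big(2vE^iD_iv+4\pi\rho v^2\big)\,dV .
\]
There is no term at infinity. Indeed, a cutoff at radius $L$ produces an error
bounded by $CL^{-1/2}\int v^2r^{-2}dV$, and this integral is finite by Hardy's
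inequality. Using \eqref{eq:ext} and completing the square, we get
\begin{equation}\label{eq:square}
  \E(\Rt\setminus\B)\geq Q+\frac1{8\pi}\int_{\Rt\setminus\B}|2Dv+vE|^2\,dV .
\end{equation}

Suppose that the last integral vanishes. Then $Dv=-vE/2$, so $v$ is $C^1$ up to the
boundary in the exterior, and it is positive there because $v=1$ on $\SB$.
Moreover $|D\log v|=O(r^{-3/2})$ is integrable along rays. Thus $v$ is bounded below
by a positive constant in the exterior, which contradicts $v\in L^6$. We have proved
that
\begin{equation}\label{eq:EQ}
  \E(\Rt\setminus\B)>|Q| .
\end{equation}

\subsubsection{The angular momentum}

Let $Y^i=(K^{ij}-\tau h^{ij})\xi_j$. The momentum constraint and the Killing equation
give $D_iY^i=-8\pi j_i\xi^i$, so the outward flux of $Y^i$ through $\SB$ is $-8\pi J$.
Let $U$ be either $\B$ or $\Rt\setminus\B$. Since $v=1$ on $\SB$ and $\xi^iD_iv=0$,
\begin{equation}\label{eq:Jflux}
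  8\pi|J|=\left|\int_UD_i(v^4Y^i)\,dV\right|
  =\left|\int_U\big(4v^3\Ko_{ij}\xi^iD^jv-8\pi v^4j_i\xi^i\big)\,dV\right| .
\end{equation}
Here $|v^4Y|\leq C\RC v^2r^{-2}$ for large $r$, so again there is no term at infinity.

The tensor $\Ko_{ij}$ is symmetric and $Dv$ is orthogonal to $\xi$. Hence
\[
  |\Ko_{ij}\xi^iD^jv|\leq\frac{1}{\sqrt2}\,\eta\,|\Ko|\,|Dv| .
\]
Using $\eta v^2\leq\RC$ and $|j|\leq\mu$, we bound the absolute value of the last
integrand in \eqref{eq:Jflux} by
\[
  \RC\big(2\sqrt2\,v|\Ko||Dv|+8\pi\mu v^2\big)
  \leq\frac{\RC}{2}\big(8|Dv|^2+|\Ko|^2v^2+16\pi\mu v^2\big).
\]
It follows that
\begin{equation}\label{eq:EJ}
  \E(\B)\geq\frac{|J|}{\RC},\qquad \E(\Rt\setminus\B)\geq\frac{|J|}{\RC}.
\end{equation}

\subsubsection{Conclusion}

From \eqref{eq:sum}, \eqref{eq:EQ} and \eqref{eq:EJ} we obtain both inequalities in
\eqref{eq:linear}, with $\R_*$ in place of $\R$. Put $y=|J|/(\RC\R_*)$. Then
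$0\leq y\leq1$ and $|Q|<(2-y)\R_*$. By \eqref{eq:compare} we have
$\RC\leq4\R_*/\pi$, so
\[
  \frac{Q^4}{4}+J^2<\left(\frac{(2-y)^4}{4}+\frac{16}{\pi^2}\,y^2\right)\R_*^4 .
\]
The expression in parentheses is convex in $y$. It equals $4$ at $y=0$ and
$\frac14+\frac{16}{\pi^2}<4$ at $y=1$, so it is at most $4$. This proves (i) and
(ii).

\subsection{Examples}
\label{s:examples}

\paragraph{Example (a).}
This is a smooth version of the thin shells in \cite{ADO}. Given $0<Q<2\R$, choose
$r_0$ with $Q/2<r_0<\R$. Let $e(r)$ be smooth and non-decreasing, with $e=0$ for
$r\leq r_0$ and $e=Q$ for $r\geq\R$. Take $K_{ij}=0$,
\[
  h=\frac{dr^2}{f(r)}+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad
  f(r)=1-\frac1r\int_0^r\frac{e(t)^2}{t^2}\,dt,
\]
and a radial electric field of norm $e/r^2$. For $r\leq r_0$ we have $f=1$, and for
$r\geq r_0$
\[
  f\geq1-\frac{Q^2}{r_0r}+\frac{Q^2}{r^2}\geq1-\frac{Q^2}{4r_0^2}>0 .
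\]
So the metric is smooth and asymptotically flat. Its scalar curvature is
$R=2e^2/r^4=2|E|^2$. The body $\{r\leq\R\}$ has size $\R$ and charge $Q$, and its
exterior is electrovacuum.

\paragraph{Example (b).}
We smooth the double of a convex body, place the charge in the smoothed layer, and
then open an asymptotically flat end.

Realize $\gamma$ as a convex surface of revolution in Euclidean space. For small
$|t|$, let $\gamma_t$, $H_t>0$, $\kappa_t>0$ and $dS_t$ be the metric, mean curvature,
Gaussian curvature and area element of the parallel surface at signed outward
distance $t$. Fix $0<\sigma<1$ and a smooth function $\varphi$ on $\mathbb R$ with
\[
  \varphi'=1\ \text{on }(-\infty,-1],\qquad \varphi''<0\ \text{on }(-1,1),\qquad
  \varphi'=-1\ \text{on }[1,\infty),
\]
and with $\varphi(0)=0$, $\varphi'(0)=1-\sigma$. For small $\delta>0$ put
$f(l)=\delta\varphi(l/\delta)$ and
\[
  \hat h=dl^2+\gamma_{f(l)},\qquad |l|\leq2\delta .
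\]
Each of the two regions $|l|\geq\delta$ is a Euclidean region between parallel
surfaces, which shrink as $|l|$ grows. We close both with flat convex caps. The
result is a smooth axially symmetric metric on $S^3$. The Gauss equation and the
variation formula for the mean curvature, compared with the flat case $f(l)=l$,
give its scalar curvature:
\begin{equation}\label{eq:Rhat}
  \hat R=2(1-f'^2)\kappa_f-2f''H_f\geq0 .
\end{equation}
Let $\B$ be the region $l\leq0$ together with its cap. Its boundary metric is
$\gamma$.

We have $-\frac12\int_0^1\varphi''=1-\sigma/2$. So there is a smooth function $c$ with
compact support in $(-1,1)$ such that $c(0)>1-\sigma$ and $|c'|<-\varphi''/2$ on
$[0,1)$. Define
\[
  E=c(l/\delta)\,H_0\,\frac{dS_0}{dS_f}\,\partial_l .
\]
As $\delta\to0$,
\[
  2|E|^2+16\pi|\rho|=\frac4\delta|c'|H_0+O(1),\qquad
  \hat R=-\frac2\delta\varphi''H_0+O(1).
\]
Fix $\delta$ so small that $\hat R>2|E|^2+16\pi|\rho|$ on the part of the support of
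$E$ where $l\geq0$. By \eqref{eq:Rhat} this strict inequality then holds on all of
$\{0\leq l<\delta\}$. By \eqref{eq:H0} the charge of $\B$ is
$Q=2c(0)\R>2(1-\sigma)\R$.

Let $p$ be a point of the axis inside the second cap. Let $u_0$ be the positive
Dirichlet Green function, with pole $p$, of the Laplacian of $\hat h$ on the side
$l>\delta/4$. Let $\zeta(l)\geq0$ be a cutoff that vanishes for $l\leq\delta/3$ and
equals $1$ for $l\geq\delta/2$. On $S^3\setminus\{p\}$ take $K_{ij}=0$,
\[
  h=u^4\hat h,\qquad u=1+\epsilon\zeta u_0,
\]
and the electric field $u^{-6}E$. Nothing changes in $\B$. For small $\epsilon>0$ the
strict inequality persists on the compact set formed by
$\{\delta/3\leq l\leq\delta/2\}$ and the part of the support of $E$ where $l\geq0$.
On the rest of the exterior $E=0$ and $u$ is harmonic, so $R=u^{-4}\hat R\geq0$. Thus
\eqref{eq:ext} and the dominant energy condition hold. Near $p$ the metric $\hat h$
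is flat and $u$ is harmonic with a simple pole. Inversion about $p$ then shows that
$h$ is asymptotically flat on $S^3\setminus\{p\}\cong\Rt$.

\paragraph{Example (c).}
We take a thin rod of extremally charged dust, similar to the spindles of Bonnor
\cite{Bonnor}, and a slice that is almost null along its surface. Below, $L$ is
large and $C$ does not depend on $L$.

Let $\B$ be the cylinder $\{x^2+y^2\leq1,\ |z|\leq L\}$, closed by two smooth convex
caps of fixed shape. Let $a(x,y)\geq0$ be a fixed smooth radial function with
integral $1$ and support in $x^2+y^2\leq1/4$. Let $c(z)$ be smooth, equal to $1$ for
$|z|\leq L-2$, equal to $0$ for $|z|\geq L-1$, and monotone on the two remaining
intervals. Put
\[
  \rho_0=\frac{a(x,y)\,c(z)}{\log L},\qquad
  V(\mathbf x)=1+\int\frac{\rho_0(\mathbf y)}{|\mathbf x-\mathbf y|}\,d^3\mathbf y .
\]
The Majumdar--Papapetrou metric $-V^{-2}dt^2+V^2d\mathbf x^2$ solves the
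Einstein--Maxwell equations for dust whose mass and charge densities both equal
$\rho_0V^{-3}$. It satisfies the dominant energy condition, it is electrovacuum
outside $\B$, and
\begin{equation}\label{eq:Qrod}
  Q=\int\rho_0\,d^3\mathbf x\geq\frac{2(L-2)}{\log L}.
\end{equation}
The Killing field $\partial_t$ is timelike everywhere, so this spacetime has no
closed trapped surfaces \cite{MS}.

The Euclidean distance from $\SB$ to the support of $\rho_0$ is at least $1/2$. Hence
$1\leq V\leq C$ and $|\partial V|\leq C$ on $\SB$. Write $V_0(z)=V(1,0,z)$. Since
$\int|\partial_z\rho_0|\,d^3\mathbf x=2/\log L$, we also have
$\int_{-L}^L|V_0'|\,dz\leq C$. Therefore the total variation of
$\eta=V\sqrt{x^2+y^2}$ along a meridian of $\SB$ is at most $C$.

Put $\epsilon=L^{-2}$. Let $Z$ be a smooth periodic function such that $|Z'|\leq1$
and the mean of $1-Z'^2$ is at most $\epsilon$. Let $0\leq\zeta\leq1$ be an axially
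symmetric cutoff that equals $1$ on the lateral surface of the cylinder and has
compact support in the open set $\{(1-\epsilon)V_0^2<V^2\}$. Consider the slice
$t=T(\mathbf x)$, where
\[
  T=\frac{1-\epsilon}{n}\,\zeta\;Z\!\left(n\int_0^zV_0^2\right).
\]
On the support of $\zeta$ we have $|\partial T|\leq(1-\epsilon)V_0^2+O(1/n)$, which is
less than $V^2$ for large $n$. The slice is then spacelike. It is axially symmetric,
and it coincides with $t=0$ outside a compact set.

The charge and the function $\eta$ do not depend on $T$. The induced metric is
$V^2d\mathbf x^2-V^{-2}dT^2$, so the part of a meridian that lies in the caps has
length at most $C$. The lateral part has length
\[
  \int_{-L}^LV_0\sqrt{1-(1-\epsilon)^2Z'^2}\;dz
  \leq C\int_{-L}^L\sqrt{2\epsilon+1-Z'^2}\;dz .
\]
As $n\to\infty$, the last integral tends to $2L$ times the mean of
$\sqrt{2\epsilon+1-Z'^2}$. This limit is at most $2L\sqrt{3\epsilon}=2\sqrt3$. For
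large $n$ we thus have $\ell\leq C$, and \eqref{eq:compare} gives $\R\leq C$. By
\eqref{eq:Qrod}, $Q/\R\to\infty$ as $L\to\infty$. This completes the proof of
theorem \ref{teo}.

On the time symmetric slice $t=0$ of the same spacetime, the area radius of $\SB$
is $O(\sqrt L)$. In view of \eqref{eq:Qrod}, this confirms that no multiple of the
area radius bounds the charge.

\appendix

\section{Axially symmetric initial data}
\label{s:id}

An initial data set consists of a Riemannian metric $h_{ij}$, a symmetric tensor
$K_{ij}$ and an electric field $E^i$, all smooth on $\Rt$. The densities are given by
the constraint equations
\[
  R-K_{ij}K^{ij}+\tau^2=16\pi\mu,\qquad
  D_j(K^{ij}-\tau h^{ij})=-8\pi j^i,\qquad D_iE^i=4\pi\rho,
\]
where $D$ is the connection of $h_{ij}$. A magnetic field $B^i$ may be present. It
enters only through $\mu$ and $j^i$. In an \emph{electrovacuum} region $\rho=0$,
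$8\pi\mu=|E|^2+|B|^2$ and $4\pi|j|=|E\times B|$. Both \eqref{eq:ext} and the dominant
energy condition hold there.

Let $(x,y,z)$ be Cartesian coordinates and $r$ the Euclidean radius. The data are
\emph{asymptotically flat} if
\[
  h_{ij}-\delta_{ij}=O(r^{-1}),\quad \partial h_{ij}=O(r^{-2}),\quad
  \partial^2h_{ij}=O(r^{-3}),\quad K_{ij}=O(r^{-2}).
\]
They are \emph{axially symmetric} if all the fields are invariant under the flow of
$\xi=x\partial_y-y\partial_x=\partial_\phi$.

On the plane $\Pi=\{y=0\}$ define
\[
  q_{ab}=h_{ab}-\frac{h_{ay}h_{by}}{h_{yy}},\qquad \eta=x\sqrt{h_{yy}},
  \qquad a,b\in\{x,z\}.
\]
Both are smooth on $\Pi$. Invariance under the rotation by $\pi$ shows that
$x\mapsto-x$ is an isometry of $q$ and that $\eta$ is odd. On the axis
$\A=\{x=0\}$ we have $h_{xx}=h_{yy}$ and the off-diagonal components vanish, so
$|\nabla\eta|=1$ there. The symbols $\nabla$, $\Delta$, $dA$ and $\kappa$ denote the
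connection, Laplacian, area element and Gaussian curvature of $q$. Where $h$ is
Euclidean, $q$ is Euclidean and $\eta=x$.

On $P=\{x>0\}$ the function $\eta$ is the norm of $\xi$ and $q$ is the quotient
metric. That is, $h=q+\eta^2(d\phi+\omega)^2$ for a one-form $\omega$ on $P$. The
scalar curvature of such a metric is (see for example \cite[\S3]{KX})
\begin{equation}\label{eq:scalar}
  R=2\kappa-2\frac{\Delta\eta}{\eta}-\frac{\eta^2}{2}\,(*d\omega)^2
  \leq2\kappa-2\frac{\Delta\eta}{\eta}.
\end{equation}
For an axially symmetric function $f$,
\begin{equation}\label{eq:volume}
  |Df|=|\nabla f|,\qquad \int_{\Rt}f\,dV=2\pi\int_Pf\,\eta\,dA .
\end{equation}

Finally, the boundary of a body meets the axis at two poles and is transverse to
$\Pi$. So $\hat\Gamma=\SB\cap\Pi$ is a smooth simple closed curve, symmetric under
the reflection. Its half $\Gamma=\hat\Gamma\cap\{x\geq0\}$ joins the poles. The arc
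length of $\Gamma$ in the metric $q$ is the parameter $s$ of \eqref{eq:size}.

\end{document}
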